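\documentclass[a4paper,11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=3.25cm,bottom=4cm,top=3.5cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Linear Lipschitz and $C^1$ extension operators\\
through a product partition of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We apply the textbook formula $\phi_i=\theta_i\prod_{j<i}(1-\theta_j)$ to bump
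functions centered on nets of a doubling set, listing small scales first. This
gives a short, self-contained proof of the Lipschitz extension theorem of Lee
and Naor. The same partition of unity yields the $C^1$ extension theorem of
Bru\`e, Di Marino and Stra, with bounds logarithmic in the doubling constant.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a closed subset of a metric space $(Y,d)$ and let $Z$ be a Banach
space. The problem considered here is to extend Lipschitz maps $X\to Z$ to all
of $Y$, linearly and with a loss that depends only on $X$. For doubling sets it
was solved in \cite[Theorem~1.6]{LN}.

\begin{theorem*}[Lee and Naor]
If $X$ has doubling constant $\lambda$, then some linear extension operator
$T:\Lip(X;Z)\to\Lip(Y;Z)$ satisfies
\[
\Lip(Tf)\le C\log\lambda\,\Lip(f)\qquad\text{for every }f\in\Lip(X;Z),
\]
with $C$ an absolute constant.
\end{theorem*}

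The original proof passes through random partitions of $X$. Brudnyi and Brudnyi
\cite{BB} average instead with respect to a doubling measure, whose existence is
a separate theorem \cite{VK,LS}. Bru\`e, Di Marino and Stra \cite{BDS} give two
shorter proofs, one based on a doubling measure and one on a Whitney covering of
$Y\setminus X$. In both they embed $Y$ in a Banach space and estimate the slope
of a quotient. Whitney coverings also underlie the explicit bound
$10^5\log\lambda$ of Basso \cite{Bas} and the recent variant \cite{AA}.

Our purpose is to show that none of these tools is needed. Take a net of $X$ at
each dyadic scale, put a bump $\theta_i$ on each net point $x_i$, list the bumps
with small scales first, and set
\[
Tf(y)=\sum_i f(x_i)\,\theta_i(y)\prod_{j<i}\bigl(1-\theta_j(y)\bigr)
\qquad\text{for }y\notin X.
\]
The product selects the right scale by itself: bumps much smaller than $d(y,X)$
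do not reach $y$, and much larger ones are multiplied by zero. There is no
denominator, and two points of $Y$ can be compared directly through a
telescoping sum. The proof invokes no earlier extension or decomposition theorem.

The formula involves only distances to single points, so it is $C^1$ when $Y$
has a $C^1$ norm. It therefore also proves the second main result of \cite{BDS},
a Whitney theorem \cite{Whi} in Banach spaces. There a separate partition of
unity is built, with a gradient bound polynomial in $\lambda$, and the authors
ask in which Banach spaces a logarithmic bound can be
recovered.\footnote{We refer to the January 2018 arXiv version of \cite{BDS}.}
Proposition~\ref{prop:C1} gives one in every space with a $C^1$ norm.

The ingredients have known sources. The product formula is classical
\cite[Theorem~2.13]{Rud}. Raising a cutoff to a logarithmic power is an idea of
Johnson, Lindenstrauss and Schechtman \cite{JLS}, also used in \cite{BDS}. Our
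main estimate is a deterministic form of Bartal's analysis of ball carving with
random radii \cite{Bar}; see \cite{ABN} for its use on nets, and \cite{EGK} for
retractions built from small scales to large. The closest construction we know
is that of Filtser, Krauthgamer and Trabelsi \cite[Theorem~4.1]{FKT}. In a finite
space they send $y$ to the first point of $X$, in farthest-first order, that lies
within a random multiple of $d(y,X)$, and they obtain expected stretch
$O(\log\lambda)$. Our radii are instead bounded and tied to the nets. As a
result only three scales enter the estimate, no tail bounds are needed, and the
weights are smooth.

The partition of unity is constructed in Section~\ref{sec:partitions} and turned
into a random projection in Section~\ref{sec:projections}.
Section~\ref{sec:operators} contains the two extension results,
Theorems~\ref{thm:lip} and~\ref{thm:whitney}.

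\subsection{Notation and preliminaries}

Balls $B(y,r)$ are open, $\Lip(f)$ is the best Lipschitz constant of $f$, and
$\rho(y)=d(y,X)$. All our measures have finite support.

\begin{definition}[Wasserstein distance]
For finitely supported probability measures $\mu,\nu$ on $X$, let $W_1(\mu,\nu)$
be the infimum of $\int d(x,x')\,\dd\gamma(x,x')$ over the probability measures
$\gamma$ on $X\times X$ with marginals $\mu$ and $\nu$.
\end{definition}

Integrating $f(x)-f(x')$ against $\gamma$ gives, for $f\in\Lip(X;Z)$,
\begin{equation}\label{eq:W1}
\Bigl|\int f\,\dd\mu-\int f\,\dd\nu\Bigr|\le\Lip(f)\,W_1(\mu,\nu).
\end{equation}

\begin{definition}[Doubling constant]
The doubling constant of $X$ is the smallest integer $\lambda$ such that, for all
$r>0$, each ball of $X$ of radius $2r$ lies in a union of $\lambda$ balls of $X$
of radius $r$.
\end{definition}

If $\lambda=1$ then $X$ is a single point and both extension problems are
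trivial. From now on $X\subset Y$ is nonempty and closed, $2\le\lambda<\infty$,
and
\[
m=7\log_2\lambda,\qquad\text{so that}\qquad 2^m=\lambda^7\ge6\lambda^4 .
\]

\begin{proposition}[Nets]\label{prop:nets}
For every $r>0$ there is a set $N_r\subset X$ such that:
\begin{enumerate}
\item each point of $X$ is at distance less than $r$ from a point of $N_r$;
\item $N_r$ has at most $\lambda^4$ points in each ball $B(y,4r)$, $y\in Y$, and
finitely many in each bounded set.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N_r$ be a maximal subset of $X$ whose distinct points are at distance at
least $r$. Maximality gives (i). If $x\in N_r\cap B(y,4r)$, then
$N_r\cap B(y,4r)\subset X\cap B(x,8r)$. The latter set is covered by $\lambda^4$
balls of radius $r/2$, and each of them contains at most one point of $N_r$. In
the same way, a bounded subset of $X$ is covered by finitely many such balls.
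\end{proof}

\section{Product partitions}\label{sec:partitions}

One family of functions serves for both extension theorems. We state its metric
and its differential properties separately, since the Lipschitz theorem uses only
the former.

\begin{proposition}[Lipschitz partition of unity]\label{prop:lip}
There are points $x_i\in X$ and functions $\phi_i:Y\setminus X\to[0,1]$, indexed
by a countable set $I$, such that for all $y,z\in Y\setminus X$:
\begin{enumerate}
\item at most $3\lambda^4$ of the numbers $\phi_i(y)$ are nonzero, and
$\sum_i\phi_i(y)=1$;
\item if $\phi_i(y)>0$, then $d(y,x_i)<8\rho(y)$;
\item $\displaystyle\sum_i|\phi_i(y)-\phi_i(z)|
\le\frac{32m\,d(y,z)}{\min\{\rho(y),\rho(z)\}}$.
\end{enumerate}
\end{proposition}

\begin{proposition}[$C^1$ partition of unity]\label{prop:C1}
Suppose that $Y$ is a Banach space with norm of class $C^1$ away from the origin.
Then the family in Proposition~\ref{prop:lip} can be taken locally finite and of
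class $C^1$ on $Y\setminus X$, with
\[
\sum_i\|\dd\phi_i(y)\|\le\frac{32m}{\rho(y)} .
\]
\end{proposition}

Here is the construction. Let $I$ be the set of pairs $i=(r_i,x_i)$, where
$r_i\in\{2^n:n\in\mathbb Z\}$ and $x_i\in N_{r_i}$. Order $I$ by increasing
$r_i$, and in any linear order within each scale. Fix a nonincreasing $C^1$
function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,2]$, $\chi=0$ on
$[4,\infty)$ and $|\chi'|\le1$. Define
\[
\theta_i(y)=\chi\Bigl(\frac{d(y,x_i)}{r_i}\Bigr)^{m},
\qquad
\phi_i(y)=\theta_i(y)\prod_{j<i}\bigl(1-\theta_j(y)\bigr).
\]

\begin{lemma}[The bumps]\label{lem:bumps}
Let $y,z\in Y\setminus X$.
\begin{enumerate}[label=(\alph*)]
\item If $\theta_i(y)>0$, then $\rho(y)\le d(y,x_i)<4r_i$. This happens for at
most $\lambda^4$ indices of each scale.
\item There is $k\in I$ with $r_k\le2\rho(y)$ and $\theta_k(y)=1$.
\item $\displaystyle|\theta_i(y)-\theta_i(z)|\le
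2m\bigl(\max\{\theta_i(y),\theta_i(z)\}+2^{-m}\bigr)\frac{d(y,z)}{r_i}$
for every $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the choice of $\chi$ and Proposition~\ref{prop:nets}(ii).
For (b), let $r$ be the power of two in $(\rho(y),2\rho(y)]$. Some point of $X$
is at distance less than $r$ from $y$, so some $x\in N_r$ has $d(y,x)<2r$; take
$k=(r,x)$. For (c), if $0\le v\le u\le1$ then
\[
u^m-v^m\le m\,u^{m-1}(u-v)\le2m\,(u^m+2^{-m})(u-v),
\]
as one sees by treating $u\ge1/2$ and $u<1/2$ separately. Apply this to the
values at $y$ and $z$ of the $(1/r_i)$-Lipschitz function
$\chi(d(\cdot,x_i)/r_i)$.
\end{proof}

By (a), the product defining $\phi_i(y)$ has only finitely many factors different
from $1$. We shall use repeatedly the telescoping identity
\begin{equation}\label{eq:tel}
\sum_{i=1}^n a_i\prod_{j<i}(1-a_j)=1-\prod_{j=1}^n(1-a_j),
\end{equation}
whose right-hand side equals $1$ as soon as some $a_j=1$.

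\begin{proof}[Proof of Proposition~\ref{prop:lip}]
By (b), $\phi_i(y)=0$ when $r_i>2\rho(y)$. By (a), the indices with
$\theta_i(y)>0$ and $r_i\le2\rho(y)$ belong to the three scales in
$(\rho(y)/4,2\rho(y)]$, number at most $3\lambda^4$, and satisfy
$d(y,x_i)<8\rho(y)$. One of them has $\theta_k(y)=1$, so \eqref{eq:tel} gives
$\sum_i\phi_i(y)=1$. This proves (i) and (ii).

For (iii), assume $\rho:=\rho(y)\le\rho(z)$ and put
\[
c_i=\max\{\theta_i(y),\theta_i(z)\},\qquad
p_i=\prod_{j<i}(1-c_j),\qquad
J=\{i: c_i>0,\ r_i\le2\rho\}.
\]
By (a), every $i\in J$ has $r_i>\rho/4$, and $\#J\le6\lambda^4\le2^m$. By (b) and
\eqref{eq:tel}, $\sum_{i\in J}c_ip_i=1$. Since $\phi_i(y)\ge\theta_i(y)p_i$ and
$\phi_i(z)\ge\theta_i(z)p_i$, we have
\[
\min\{\phi_i(y),\phi_i(z)\}\ge c_ip_i-|\theta_i(y)-\theta_i(z)|\,p_i .
\]
Summing this over $J$ and then using (c), we conclude that
\begin{align*}
\frac12\sum_{i\in I}|\phi_i(y)-\phi_i(z)|
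&=1-\sum_{i\in I}\min\{\phi_i(y),\phi_i(z)\}
\le\sum_{i\in J}|\theta_i(y)-\theta_i(z)|\,p_i\\
&\le\frac{8m\,d(y,z)}{\rho}\sum_{i\in J}(c_ip_i+2^{-m})
\le\frac{16m\,d(y,z)}{\rho}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C1}]
Each $\theta_i$ is of class $C^1$, since it is constant near $x_i$. Fix
$y\notin X$, write $\rho=\rho(y)$ and $U=B(y,\rho/2)$, and let $J$ be the set of
indices with $r_i\le3\rho$ and $\theta_i\not\equiv0$ on $U$. By (a), these have
$r_i>\rho/8$ and $d(y,x_i)<13\rho$, so $J$ is finite. On $U$, the functions
$\phi_i$ with $i\notin J$ vanish by (b), and the others are polynomials in the
$\theta_j$, $j\in J$. This gives local finiteness and regularity.

Now let all indices range over $J$, evaluate everything at $y$, and put
$p_j=\prod_{l<j}(1-\theta_l)$. The product rule and \eqref{eq:tel} give
\[
\sum_i\|\dd\phi_i\|
\le\sum_jp_j\|\dd\theta_j\|
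\Bigl(1+\sum_{i>j}\theta_i\prod_{j<l<i}(1-\theta_l)\Bigr)
\le2\sum_jp_j\|\dd\theta_j\|.
\]
We have $p_j=0$ if $r_j>2\rho$, and $\dd\theta_j=0$ if $\theta_j(y)=0$, because
$y$ is then a minimum point of $\theta_j$. At most $3\lambda^4\le2^m$ terms
remain, all with $r_j>\rho/4$. By (c), each of them satisfies
$p_j\|\dd\theta_j\|\le8m(\phi_j+2^{-m})/\rho$. Adding these bounds finishes the
proof.
\end{proof}

\section{Random projections}\label{sec:projections}

A Lipschitz retraction onto $X$ would extend functions by composition, but it
need not exist. Following Ohta \cite{Oht}, Ambrosio and Puglisi \cite{AP} and
\cite{BDS}, we allow the image of a point to be a probability measure.

\begin{definition}[Random projection]
A random projection of $Y$ onto $X$ assigns to each $y\in Y$ a probability
measure $\mu_y$ on $X$, with $\mu_y=\delta_y$ for $y\in X$.
\end{definition}

\begin{theorem}\label{thm:projection}
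There is a random projection of $Y$ onto $X$, made of finitely supported
measures, such that
\[
W_1(\mu_y,\mu_z)\le(256m+9)\,d(y,z)\qquad\text{for all }y,z\in Y.
\]
\end{theorem}

\begin{proof}
Set $\mu_y=\sum_i\phi_i(y)\delta_{x_i}$ for $y\notin X$, and $\mu_y=\delta_y$ for
$y\in X$. In both cases the atoms of $\mu_y$ are at distance at most $8\rho(y)$
from $y$. Let $t=d(y,z)$ and assume $\rho:=\rho(y)\le\rho(z)$. Since
$\rho(z)\le\rho+t$, an atom of $\mu_y$ and an atom of $\mu_z$ are at distance at
most
\[
8\rho(y)+t+8\rho(z)\le16\rho+9t.
\]
If $\rho=0$, this already gives $W_1(\mu_y,\mu_z)\le9t$. Otherwise, for each $i$
leave the mass $\min\{\phi_i(y),\phi_i(z)\}$ at $x_i$, and couple what remains of
the two measures in any way. By Proposition~\ref{prop:lip}(iii), the remaining
mass is
\[
\tau=\frac12\sum_i|\phi_i(y)-\phi_i(z)|\le\min\Bigl\{1,\frac{16mt}{\rho}\Bigr\}.
\]
Hence $W_1(\mu_y,\mu_z)\le16\rho\tau+9t\tau\le256mt+9t$.
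\end{proof}

\begin{remark}
The link with ball carving is as follows. Take independent uniform variables
$U_i$ in $(0,1)$. The set $\{\theta_i>U_i\}$ is a ball around $x_i$ with random
radius between $2r_i$ and $4r_i$, and for $y\notin X$ the measure $\mu_y$ is the
law of the center of the first ball containing $y$. The sum
$\sum_{i\in J}|\theta_i(y)-\theta_i(z)|p_i$ in the proof of
Proposition~\ref{prop:lip} is the probability that the first ball meeting
$\{y,z\}$ contains only one of the two points.
\end{remark}

\section{Linear extension operators}\label{sec:operators}

\subsection{Lipschitz}

The theorem of Lee and Naor now follows, with an explicit constant.

\begin{theorem}\label{thm:lip}
Let $X$ be a closed subset of a metric space $Y$, with doubling constant
$\lambda<\infty$. For every Banach space $Z$ there is a linear operator
$T:\Lip(X;Z)\to\Lip(Y;Z)$ with $Tf|_X=f$ and
\[
\Lip(Tf)\le1801\,\log_2\lambda\,\Lip(f)\qquad\text{for every }f\in\Lip(X;Z).
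\]
\end{theorem}

\begin{proof}
Put $Tf(y)=\int f\,\dd\mu_y$, with $\mu$ as in Theorem~\ref{thm:projection}. This
is linear in $f$ and equals $f$ on $X$. By \eqref{eq:W1},
$\Lip(Tf)\le(256m+9)\Lip(f)$, and $256m+9\le1801\log_2\lambda$.
\end{proof}

\begin{remark}
The bound also holds when $X$ is not closed. Extend $f$ to $\overline X$ by
continuity, set $\mu_y=\delta_y$ on $\overline X$, and run the same argument on
$\{\rho>0\}$, still with nets of $X$.
\end{remark}

\subsection{Whitney}

Now $Y$ is a Banach space, and the data are a map $f:X\to Z$ and a candidate
differential $L:X\to\mathcal L(Y;Z)$, with values in the bounded linear operators.
For $x,x'\in X$ and $y\in Y$ write
\[
P_x(y)=f(x)+L_x(y-x),\qquad R(x,x')=f(x')-P_x(x').
\]
For $Z=\mathbb R$, the next statement without its last sentence is the $C^1$
theorem of \cite{BDS}.

\begin{theorem}\label{thm:whitney}
Let $Y$ and $Z$ be Banach spaces, the norm of $Y$ being $C^1$ away from the
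origin, and let $X\subset Y$ be closed with doubling constant
$2\le\lambda<\infty$. Suppose that $f$ and $L$ are continuous and that
$R(x,x')/|x-x'|$, set equal to $0$ on the diagonal, is continuous on $X\times X$.
Then there is $\tilde f\in C^1(Y;Z)$, depending linearly on $(f,L)$, with
$\tilde f=f$ and $\dd\tilde f=L$ on $X$. If moreover $\Lip(f)\le M$ and
$\|L_x\|\le M$ for all $x\in X$, then
$\|\dd\tilde f_y\|\le(1+1024m)M$ for all $y\in Y$.
\end{theorem}

As in \cite{Whi,BDS}, we average the affine maps $P_x$:
\begin{equation}\label{eq:ext}
\tilde f(y)=\sum_i\phi_i(y)P_{x_i}(y)\quad\text{for }y\notin X,
\qquad\tilde f=f\quad\text{on }X.
\end{equation}
This is linear in $(f,L)$, and it is $C^1$ on $Y\setminus X$ by
Proposition~\ref{prop:C1}. One local estimate controls its differential.

\begin{lemma}\label{lem:local}
Let $y\notin X$. If $f$ is $\varepsilon$-Lipschitz and $\|L\|\le\varepsilon$ on
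$X\cap B(y,8\rho(y))$, then $\|\dd\tilde f_y\|\le(1+1024m)\varepsilon$.
\end{lemma}

\begin{proof}
Choose $k$ with $\phi_k(y)>0$. Since $\sum_i\dd\phi_i=0$, for $v\in Y$ we have
\[
\dd\tilde f_y(v)=\sum_i\phi_i(y)L_{x_i}v
+\sum_i\dd\phi_i(y)(v)\,\bigl(P_{x_i}(y)-P_{x_k}(y)\bigr).
\]
Only indices with $\phi_i(y)>0$ contribute, because $\dd\phi_i$ vanishes at the
zeros of $\phi_i\ge0$. For these indices $x_i\in B(y,8\rho(y))$, so
\[
|P_{x_i}(y)-P_{x_k}(y)|
\le\varepsilon\bigl(|x_i-x_k|+|y-x_i|+|y-x_k|\bigr)\le32\varepsilon\rho(y).
\]
The claim follows from Proposition~\ref{prop:C1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whitney}]
Fix $a\in X$. Replacing $(f,L)$ by $(f-P_a,L-L_a)$ leaves $R$ unchanged and
replaces $\tilde f$ by $\tilde f-P_a$. To study $\tilde f$ near $a$ we may
therefore assume $f(a)=0$ and $L_a=0$. Given $\varepsilon>0$, choose $\delta>0$
such that
\[
\|L_x\|\le\frac\varepsilon2,\qquad|R(x,x')|\le\frac\varepsilon2|x-x'|
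\qquad\text{for }x,x'\in X\cap B(a,9\delta).
\]
Then $f$ is $\varepsilon$-Lipschitz on $X\cap B(a,9\delta)$.

Let $y\in B(a,\delta)\setminus X$. Since $\rho(y)\le|y-a|$, we have
$B(y,8\rho(y))\subset B(a,9|y-a|)$. Thus, whenever $\phi_i(y)>0$,
\[
|P_{x_i}(y)|\le\varepsilon|x_i-a|+\varepsilon|y-x_i|\le17\varepsilon|y-a|.
\]
By \eqref{eq:ext}, $|\tilde f(y)|\le17\varepsilon|y-a|$, and this also holds for
$y\in B(a,\delta)\cap X$. So $\tilde f$ is differentiable at $a$, with
$\dd\tilde f_a=0=L_a$. As $a$ was arbitrary, $\dd\tilde f=L$ on $X$.

It follows that $\|\dd\tilde f_y\|\le(1+1024m)\varepsilon$ for all
$y\in B(a,\delta)$: on $X$ by the choice of $\delta$, and off $X$ by
Lemma~\ref{lem:local}. Hence $\dd\tilde f$ is continuous at $a$, and
$\tilde f\in C^1(Y;Z)$. The last assertion follows from $\dd\tilde f=L$ on $X$
and from Lemma~\ref{lem:local}, applied to the original data with
$\varepsilon=M$.
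\end{proof}

\phantomsection
\end{document}
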